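# A short proof of global existence for the generalized Kähler–Ricci flow on toric Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apostolov, Streets and Ustinovskiy proved that the normalized generalized Kähler–Ricci flow on a toric Fano manifold exists for all time, for invariant initial data of symplectic type in the anticanonical class. We give a short proof. In logarithmic coordinates $y$ on the open orbit, the moment map $\mu$ solves the heat equation. As a result, the explicit function $\langle y,\mu\rangle$ can replace the missing Kähler potential in the maximum principle.

## 1. Introduction

A closed real two-form $F$ on a complex manifold $(M,J)$ *tames* $J$ if $\omega=F^{1,1}$ is positive. Let $g$ be the Hermitian metric of $\omega$. If $I=-F^{-1}J^*F$ is integrable, then $(g,I,J)$ is a generalized Kähler structure, said to be *of symplectic type*. The normalized generalized Kähler–Ricci flow is

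$$
\partial_r\omega=-2\rho^{1,1}+2\omega,\qquad \partial_r I=\mathcal L_{\theta_I^\sharp-\theta_J^\sharp}I. \tag{1}
$$

Here $\rho=\rho(\omega)\in 2\pi c_1(M,J)$ is the Bismut–Ricci form of $(g,J)$, and $\theta_I,\theta_J$ are the Lee forms.

**Theorem 1** (Apostolov–Streets–Ustinovskiy [1, Theorem 1.1]). *Let $(M,J,\mathbb T)$ be a smooth toric Fano variety. Let $F_0\in 2\pi c_1(M,J)$ be a $\mathbb T$-invariant symplectic form defining a generalized Kähler structure of symplectic type. Then the solution of (1) with this initial data exists on $[0,\infty)$.*

### Previous proofs

For Kähler data the theorem is due to Cao [2], who bounds the metric in terms of a Kähler potential. The difficulty in general is that a pluriclosed metric has no such potential. I know of two proofs.

* The original proof [1] starts from the classification of toric generalized Kähler structures due to Boulanger and Wang. It computes the Bismut–Ricci potential, and uses time-dependent biholomorphisms and the Legendre transform to reduce (1) to a scalar equation of Monge–Ampère type. It then estimates the potential, its time derivative, the trace of the metric and the volume form.
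* Streets [8, Theorem 1.1] recently determined the maximal existence time of the pluriclosed flow on every compact Kähler manifold. This much more general result implies Theorem 1. Its proof uses a coupled flow of a one-form and a function, weighted Green's function estimates, a Gaussian integral bound, monotonicity of a weighted scalar curvature, and Moser iteration.

Both proofs finish by quoting the higher regularity theory of [6, 7]. Huang and Zhu [5] have proved that the flow in Theorem 1 converges to a Kähler–Ricci soliton. We do not address convergence.

### What is new

We deduce Theorem 1 from the following statement, which does not involve $I$.

**Theorem 2.** *Let $(M,J,\mathbb T)$ be a smooth toric Fano variety, and let $F_0\in2\pi c_1(M,J)$ be a $\mathbb T$-invariant form taming $J$. Then the solution of*

$$
\partial_tF=-\rho(F^{1,1}) \tag{2}
$$

*through taming forms, starting at $F_0$, exists on $[0,1)$.*

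This statement also follows from [8]. What is new is the proof, specifically Lemma 5. It shows by direct computation that $\langle y,\mu\rangle$ has the properties of a Kähler potential needed in the classical second order estimate of Yau [13] and Cao [2]. One maximum principle then bounds the metric from both sides. The argument needs no classification, scalar reduction or integral estimate, and it uses no result of [1] or [8].

The proof of Theorem 2 occupies §§3–4. Like the earlier proofs, it relies on some known general facts about the pluriclosed flow, collected in Proposition 3. The appendix proves these in full. Thus, apart from textbook material, we take from the literature only the two foundational results (Q1) and (Q2) below.

## 2. Background

### Reduction to Theorem 2

We quote two theorems of Streets and Tian.

**(Q1)** [9, Theorem 1.2], in the formulation of [11]. If $\omega_0$ is a Hermitian metric with $\partial\bar\partial\omega_0=0$ on a compact complex manifold, then the *pluriclosed flow* $\partial_t\omega=-\rho^{1,1}$ has a unique smooth solution starting at $\omega_0$, defined on a maximal interval $[0,t^*)$ with $t^*>0$.

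**(Q2)** [10, Theorem 1.2]. If $(g,I,J)$ is a generalized Kähler structure on a compact manifold, then the pluriclosed flows of $(g,I)$ and $(g,J)$ have the same maximal interval. Pull each flow back by the isotopy generated by its Lee vector field ($\frac12\theta^\sharp$ in our time scale). Then the two metrics coincide, and together with the pulled-back complex structures they form generalized Kähler structures.

If $F_0$ tames $J$, then $\omega_0=F_0^{1,1}$ is pluriclosed. Let $\omega_t$ be its pluriclosed flow. The form $F_t=F_0-\int_0^t\rho(\omega_{t'})\,dt'$ is closed, has $(1,1)$-part $\omega_t$, and solves (2). So (2) has the same maximal interval $[0,t^*)$ as the pluriclosed flow; compare [3, 12]. By uniqueness, it preserves $\mathbb T$-invariance.

In the setting of Theorem 1, undoing the isotopy for $J$ in (Q2) gives generalized Kähler structures $(g_t,I_t,J)$ on $[0,t^*)$ with $\partial_tI=\frac12\mathcal L_{\theta_I^\sharp-\theta_J^\sharp}I$. Since $\rho$ and the Lee forms are scale invariant, the pair

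$$
\big(e^{2r}\omega_t,\ I_t\big),\qquad t=1-e^{-2r},
$$

solves (1). Hence Theorem 2 implies Theorem 1.

### Local formulas

Let $n=\dim_{\mathbb C}M$. Repeated indices are summed. In holomorphic coordinates put

$$
F(\partial_j,\partial_{\bar k})=ig_{j\bar k},\qquad F(\partial_j,\partial_k)=i\beta_{jk},\qquad \Box=\partial_t-g^{p\bar q}\partial_p\partial_{\bar q}.
$$

We write $|\beta|^2=\sum_{j,k}|\beta_{jk}|^2$ in a $g$-unitary frame. The Chern torsion is the tensor $T_{jk\bar l}=\partial_jg_{k\bar l}-\partial_kg_{j\bar l}$. Define a local $(1,0)$-form $\tau$ by

$$
\tau_j=g^{p\bar q}\big(\partial_pg_{j\bar q}-\tfrac12\partial_jg_{p\bar q}\big)=g^{p\bar q}T_{pj\bar q}+\tfrac12\partial_j\log\det g. \tag{3}
$$

The Bismut connection is given by

$$
g(\nabla^B_j\partial_k,\partial_{\bar l})=\partial_kg_{j\bar l},\qquad g(\nabla^B_{\bar j}\partial_k,\partial_{\bar l})=\partial_{\bar j}g_{k\bar l}-\partial_{\bar l}g_{k\bar j}.
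$$

The trace of its connection form on $T^{1,0}M$ is $\tau-\bar\tau+\frac12d\log\det g$. So $\rho=i\,d(\tau-\bar\tau)$, and (2) reads

$$
\partial_tF=i\,d(\bar\tau-\tau). \tag{4}
$$

### The generalized metric

Following [7], equip the holomorphic bundle $E=T^{1,0}M\oplus\Lambda^{1,0}M$ with the Hermitian metric $G=G_t$ given by

$$
|X+\xi|_G^2=|X|_g^2+|\xi+\beta(X,\cdot)|_g^2 ,
$$

and set $u=\operatorname{tr}_{G_0}G_t$. The following facts come from the work of Streets [7] and Jordan–Streets [6]; see also [4]. They need neither symmetry nor the Fano condition.

**Proposition 3.** *Let $F_t$, $t\in[0,t^*)$, be a maximal solution of (2) on a compact complex manifold, and let $\chi$ be a fixed positive $(1,1)$-form.*

(a) *For all $t$, $|\beta|\le B:=\max_M|\beta|\big|_{t=0}$.*

(b) *There is a constant $C_0>0$ such that $\Box\log u\le C_0\operatorname{tr}_g\chi$.*

(c) *If $t^*<\infty$, then $u$ is unbounded on $M\times[0,t^*)$.*

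Our task is therefore to absorb the term $\operatorname{tr}_g\chi$ in (b).

## 3. A potential built from the moment map

Let $M$ be toric Fano, with open orbit $M^0=(\mathbb C^*)^n$. On $M^0$ we use the coordinates $w_j=\log z_j$, and we put $y_j=w_j+\bar w_j=\log|z_j|^2$. Invariant functions are functions of $y\in\mathbb R^n$, and on them

$$
\partial_j=\partial_{\bar j}=\partial/\partial y_j .
$$

Set

$$
Y=\sum_j y_j\frac{\partial}{\partial w_j},\qquad dV=\prod_j i\,dw_j\wedge d\bar w_j .
$$

Since $M$ is Fano, it has a smooth volume form $\Omega$ whose Ricci form $\chi\in2\pi c_1(M)$ is positive. Averaging $\log\Omega$ over $\mathbb T$, we may assume that $\Omega$ is invariant. Write $\Omega=e^{-\phi}dV$ on $M^0$. Then

$$
\chi=i\partial\bar\partial\phi,\qquad \Box\phi=-\operatorname{tr}_g\chi. \tag{5}
$$

**Lemma 4.** *The functions $|Y|_\chi$ and $Y\phi-\phi$ are bounded on $M^0$, and $\phi\to+\infty$ as $|y|\to\infty$. The limit $\ell(y)=\lim_{\lambda\to\infty}\phi(\lambda y)/\lambda$ exists. After multiplying $\Omega$ by a constant, $0\le\ell\le\phi$.*

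*Proof.* Each maximal cone of the fan gives a chart $\mathbb C^n\subset M$. Since the fan is complete, the closed unit polydiscs of these finitely many charts cover $M^0$. The logarithmic coordinates of the charts differ by elements of $GL(n,\mathbb Z)$, which preserve $Y$ and $dV$. So it suffices to work on one polydisc $\{|z_j|\le1\}$, that is, on the cone $\{y_j\le 0\}$.

There $\Omega=e^{-f}\prod_j i\,dz_j\wedge d\bar z_j$ with $f$ smooth on $\mathbb C^n$. Hence

$$
\phi=f-\sum_jy_j=f+\sum_j|y_j|,\qquad Y=\sum_j z_j\log|z_j|^2\,\frac{\partial}{\partial z_j}.
$$

Since $z\log|z|^2$ is bounded on the unit disc, $Y$ is bounded, and so is $Y\phi-\phi=Yf-f$. The first formula shows that $\phi\to+\infty$ and that $\ell=\sum_j|y_j|$. Finally, scale $\Omega$ so that $f\ge0$ on each polydisc. ∎

Fix this normalization. Let $F_t$ be the flow of Theorem 2, and **suppose for contradiction that $t^*<1$.**

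**Lemma 5.** *There are a smooth invariant function $\psi$ on $M^0\times[0,t^*)$ and a constant $C_1>0$ such that:*

(i) *$\psi-(1-t)\phi$ is bounded on $M^0\times[0,t_1]$ for each $t_1<t^*$;*

(ii) *$\psi\le(1-t)\phi$;*

(iii) *$\Box\psi\ge-C_1$.*

*Proof.* The form $F_0-\chi$ is exact and invariant. So it equals $i\,d(\bar\alpha_0-\alpha_0)$ for an invariant $(1,0)$-form $\alpha_0$ on $M$. With $\tau$ computed in the coordinates $w$, define on $M^0$

$$
a=a_j\,dw_j=\alpha_0+\tfrac12\partial\phi+\int_0^t\tau\,dt',\qquad \mu_j=a_j+\bar a_j,\qquad \psi=\sum_jy_j\mu_j .
$$

By (4) and (5), $F_t=i\,d(\bar a-a)$. Thus $\mu$ is a moment map for $F_t$. In components,

$$
g_{j\bar k}=\partial_ka_j+\partial_j\bar a_k,\qquad \beta_{jk}=\partial_ka_j-\partial_ja_k, \tag{6}
$$

and subtracting gives

$$
\partial_j\mu_k=g_{j\bar k}-\beta_{jk}. \tag{7}
$$

*Proof of (i).* By (3),

$$
\tau+\tfrac12\partial\phi=g^{p\bar q}T_{pj\bar q}\,dw_j+\tfrac12\partial\log(\omega^n/\Omega),
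$$

which is a smooth form on all of $M$. Hence $\alpha_t=a-\frac{1-t}2\partial\phi$ extends smoothly to $M\times[0,t^*)$. Since

$$
\psi=2\operatorname{Re}a(Y)=(1-t)\,Y\phi+2\operatorname{Re}\alpha_t(Y),
$$

claim (i) follows from Lemma 4.

*Proof of (ii).* By (7) and the skew-symmetry of $\beta$,

$$
\frac{d}{d\lambda}\,\frac{\psi(\lambda y)}{\lambda}=\frac{d}{d\lambda}\,y_k\mu_k(\lambda y)=g_{j\bar k}(\lambda y)\,y_jy_k\ge0 .
$$

Letting $\lambda\to\infty$ at fixed $t$ and using (i), we get $\psi(y)\le(1-t)\ell(y)\le(1-t)\phi(y)$.

*Proof of (iii).* By (3) and (6),

$$
\partial_t\mu_j=\tau_j+\bar\tau_j=g^{p\bar q}\big(\partial_pg_{j\bar q}+\partial_qg_{p\bar j}-\partial_jg_{p\bar q}\big)=g^{p\bar q}\,\partial_p\partial_q(a_j+\bar a_j).
$$

So $\Box\mu_j=0$, as is familiar for the Kähler–Ricci flow. The product rule and (7) now give

$$
\Box\psi=-g^{p\bar q}(\partial_p\mu_q+\partial_q\mu_p)=-n-g^{p\bar q}g_{q\bar p}=-n-\sum_{m=1}^n|\bar e_m|^2 .
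$$

Here $|v|^2=g_{j\bar k}v^j\bar v^k$ for $v\in\mathbb C^n$, the $e_m$ form a $g$-unitary basis of $\mathbb C^n$, and $\bar v\in\mathbb C^n$ is the componentwise conjugate of $v$.

The matrix (7) is real. So its values as a bilinear form on $(v,\bar v)$ and on $(\bar v,v)$ are complex conjugates. These values are $|v|^2-\beta(v,\bar v)$ and $|\bar v|^2+\beta(v,\bar v)$. For $|v|=1$, comparing real parts and using Proposition 3(a) gives

$$
|\bar v|^2=1-2\operatorname{Re}\beta(v,\bar v)\le1+2B|\bar v| .
$$

Hence $|\bar v|\le1+2B$, and (iii) holds with $C_1=n+n(1+2B)^2$. ∎

## 4. Proof of Theorem 2

Put $A=C_0/(1-t^*)$, and fix $0<t_1<t_2<t^*$. On $M^0\times[0,t_1]$ consider

$$
W=\log u+A\big((1-t_2)\phi-\psi\big)-(AC_1+1)\,t .
$$

By Proposition 3(b), (5) and Lemma 5(iii),

$$
\Box W\le\big(C_0-A(1-t_2)\big)\operatorname{tr}_g\chi-1<0 .
$$

The function $u$ is bounded on the compact set $M\times[0,t_1]$. So Lemma 5(i) gives $W\le C(t_1)-A(t_2-t_1)\phi$, which tends to $-\infty$ as $|y|\to\infty$. Therefore $W$ attains its maximum, and since $\Box W<0$ it does so at $t=0$. As $\phi\ge0$,

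$$
W\le C_2:=\log(2n)+A\sup_{M^0}\big(\phi-\psi|_{t=0}\big).
$$

The constant $C_2$ is finite by Lemma 5(i), and it does not depend on $t_1$ or $t_2$. At time $t_1$, Lemma 5(ii) now yields

$$
\log u(\cdot,t_1)\le C_2+AC_1+1+A(t_2-t_1)\phi .
$$

Let $t_2\downarrow t_1$ at each point of $M^0$. Since $M^0$ is dense and $t_1$ is arbitrary,

$$
\log u\le C_2+AC_1+1\qquad\text{on } M\times[0,t^*).
$$

This contradicts Proposition 3(c). Hence $t^*\ge1$, which proves Theorems 2 and 1. ∎

## Appendix. Proof of Proposition 3

This material is known, and we follow Jordan–Streets [6].

### A Bochner formula

Let $H$ be a time-dependent Hermitian metric on a holomorphic vector bundle. In a holomorphic frame write sections as rows, so that $|s|^2=sHs^*$, and set

$$
P(H)=\partial_tH-g^{p\bar q}\big(\partial_p\partial_{\bar q}H-\partial_pH\,H^{-1}\partial_{\bar q}H\big).
$$

This is $\partial_tH$ plus the $g$-trace of the Chern curvature. So it is a globally defined Hermitian form, and it passes to duals and tensor products as curvature does. Let $\nabla=\nabla'+\nabla''$ be the Chern connection, split by type. Every smooth time-dependent section satisfies

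$$
\Box|s|^2=P(H)(s,s)-|\nabla's|^2-|\nabla''s|^2+2\operatorname{Re}\big\langle\partial_ts-g^{p\bar q}\nabla_p\nabla_{\bar q}s,\ s\big\rangle. \tag{8}
$$

To check this, expand $\Box(sHs^*)$ in a holomorphic frame with $H=1$ and $\partial H=0$ at the given point and time. If $s$ is holomorphic and independent of $t$, the last two terms vanish.

### The equation $P(G)=0$

Indices after a comma denote partial derivatives. The equation $dF=0$ says that

$$
g_{j\bar l,k}-g_{k\bar l,j}=\beta_{jk,\bar l}, \tag{9}
$$

along with $\partial F^{2,0}=0$. In particular $T_{jk\bar l}=-\beta_{jk,\bar l}$, so $T_{pj\bar k,\bar p}=T_{pj\bar p,\bar k}$.

Compute at a point and time where $g=1$. By (3) and (4),

$$
\begin{aligned}
\partial_tg_{j\bar k}=\partial_{\bar k}\tau_j+\partial_j\bar\tau_k
&=g_{j\bar p,p\bar k}+g_{p\bar k,j\bar p}-g_{p\bar p,j\bar k}
-g_{j\bar q,p}\,g_{q\bar p,\bar k}-g_{p\bar q,j}\,g_{q\bar k,\bar p}+g_{p\bar q,j}\,g_{q\bar p,\bar k}\\
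&=g_{j\bar k,p\bar p}-g_{j\bar q,p}\,g_{q\bar k,\bar p}+T_{pj\bar q}\overline{T_{pk\bar q}} .
\end{aligned}
$$

Similarly, applying (9) in each term,

$$
\begin{aligned}
\partial_t\beta_{jk}=\partial_k\tau_j-\partial_j\tau_k
&=(g_{j\bar p,k}-g_{k\bar p,j})_{,p}-g_{j\bar q,p}\,g_{q\bar p,k}+g_{k\bar q,p}\,g_{q\bar p,j}\\
&=\beta_{jk,p\bar p}-g_{j\bar q,p}\,\beta_{qk,\bar p}-\beta_{jq,\bar p}\,g_{k\bar q,p} .
\end{aligned}
$$

Put $Q_{j\bar k}=T_{pj\bar q}\overline{T_{pk\bar q}}$. As matrices, $Q=\beta_{,\bar q}(\beta_{,\bar q})^*$, and skew-symmetry gives $Q^{\top}=(\beta_{,\bar q})^*\beta_{,\bar q}$. Let $h=(g^\top)^{-1}$ be the dual metric. The two computations give

$$
P(g)=Q,\qquad P(h)=-Q^\top,\qquad \partial_t\beta=\beta_{,p\bar p}-g_{,p}\,\beta_{,\bar p}-\beta_{,\bar p}\,g_{,p}^\top . \tag{10}
$$

In the frame $(\partial_j,dz_j)$,

$$
G=\begin{pmatrix}g+\beta h\beta^*&\beta h\\ h\beta^*&h\end{pmatrix},\qquad \det G=1 .
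$$

A constant change of frame subtracts any given constant matrix from $\beta$. So we may assume $\beta=0$, and hence $G=1$, at our point. The blocks of $P(G)=\partial_tG-G_{,p\bar p}+G_{,p}G_{,\bar p}$ are then

$$
\begin{aligned}
P(G)_{11}&=P(g)-Q,\\
P(G)_{22}&=P(h)+Q^\top,\\
P(G)_{12}&=\partial_t\beta-\beta_{,p\bar p}+g_{,p}\,\beta_{,\bar p}+\beta_{,\bar p}\,g_{,p}^\top .
\end{aligned}
$$

All three vanish by (10). Thus $P(G)=0$, which is [6, Proposition 3.2].

### Proof of (a)

The projection $\pi(X+\xi)=X$ is a holomorphic section of $\operatorname{End}E$, and the metric induced by $G$ on this bundle has $P=0$. So $\Box|\pi|^2\le0$ by (8).

If $e_j$ is a $g$-unitary frame with dual frame $e^j$, then the elements $e_j-\beta(e_j,\cdot)$ and $e^j$ form a $G$-unitary frame. Hence $|\pi|^2=n+|\beta|^2$, and the maximum principle gives (a).

### Proof of (b)

Apply (8) to the identity map $s$, viewed as a section of $\operatorname{Hom}\big((E,G_0),(E,G_t)\big)$. Then $|s|^2=u$. Since $P(G)=0$, only the $g$-trace of the fixed curvature of $G_0$ contributes to $P$. Therefore

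$$
\Box u\le C_0\,u\operatorname{tr}_g\chi-|\nabla's|^2 . \tag{11}
$$

By Cauchy–Schwarz, $|\partial u|^2\le u|\nabla's|^2$. So

$$
\Box\log u=\frac{\Box u}{u}+\frac{|\partial u|^2}{u^2}\le C_0\operatorname{tr}_g\chi .
$$

### Proof of (c)

Suppose that $t^*<\infty$ and that $u$ is bounded. Since $\det G=\det G_0$, the metrics $G_t$ are uniformly equivalent to $G_0$. Since $h$ is a diagonal block of $G$, the metrics $g_t$ are uniformly equivalent to $g_0$.

Consider the difference of Chern connections

$$
\Upsilon_k=\partial_kG\,G^{-1}-\partial_kG_0\,G_0^{-1}.
$$

It is a section of $\Lambda^{1,0}\otimes\operatorname{End}E$, which we equip with the metric and Chern connection induced by $g$ and $G$. In a fixed finite atlas, the first spatial derivatives of $G$ and $g$ are $O(1+|\Upsilon|)$. In (11) we have $\nabla's=\Upsilon$, so

$$
\Box u\le C-c|\Upsilon|^2 \tag{12}
$$

with constants $c,C>0$.

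Put $R_{k\bar q}=\partial_{\bar q}(\partial_kG\,G^{-1})$, and define $R^0$ likewise from $G_0$. Then $\nabla_{\bar q}\Upsilon_k=R_{k\bar q}-R^0_{k\bar q}$, and $P(G)=0$ says that $\partial_tG\,G^{-1}=g^{p\bar q}R_{p\bar q}$. At a point where $g=1$, the Bianchi identity gives

$$
\begin{aligned}
\partial_t\Upsilon_k=\nabla_k(\partial_tG\,G^{-1})=\nabla_kR_{p\bar p}
&=\nabla_pR_{k\bar p}+T_{pk\bar q}R_{q\bar p}\\
&=\nabla_p\nabla_{\bar p}\Upsilon_k+T_{pk\bar q}\nabla_{\bar p}\Upsilon_q+O(1+|\Upsilon|).
\end{aligned}
$$

Set $Z_{pq}=\overline{T_{pk\bar q}}\,\Upsilon_k$ and apply (8) to $\Upsilon$. Since $P(h)=-Q^\top$ and $P(G)=0$, the $P$-term equals $-\sum_{p,q}|Z_{pq}|^2$. The torsion terms therefore complete a square:

$$
\Box|\Upsilon|^2\le-\sum_{p,q}\big|\nabla_{\bar p}\Upsilon_q-Z_{pq}\big|^2+C(1+|\Upsilon|^2).
$$

By (12), $\Box(|\Upsilon|^2+Ku)$ is bounded above for a large constant $K$. Since $t^*<\infty$, the maximum principle bounds $\Upsilon$, and hence the first spatial derivatives of $G$.

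In charts, the entries of $G$ now satisfy the uniformly parabolic scalar equations

$$
\Box G=-g^{p\bar q}\,\partial_pG\,G^{-1}\partial_{\bar q}G
$$

with bounded right-hand sides. The coefficients $g^{p\bar q}$ are themselves entries of $G$. We apply standard interior linear estimates, which are uniform on $[t^*/2,t^*)$. The Krylov–Safonov estimate bounds $G$ in a parabolic Hölder norm. The $W^{2,1}_p$ estimates for large $p$ then do the same for its first spatial derivatives, and Schauder estimates bound all higher derivatives.

Thus $F_t$ converges smoothly as $t\to t^*$ to a form taming $J$. By (Q1) the flow continues past $t^*$, contradicting maximality. ∎
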